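\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\HH{{\mathbb H}}
\def\I{{\mathbf I}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\fh{{\mathfrak h}}
\def\Aut{{\mathrm{Aut}}}
\def\Out{{\mathrm{Out}}}
\def\Spec{{\mathrm{Spec}}}
\def\KL{{\mathrm{KL}}}
\def\FF{{\mathrm{FF}}}

\begin{document}
\title{Random trees and the Furstenberg entropy of\\ extensions of free and surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finitely generated subgroup of a braid group, of a mapping class group in genus at most two, or more generally of a group with a normal series of finitely generated free and surface factors. For every admissible step distribution on $G$ with finite first moment, each number between zero and the random walk entropy is the Furstenberg entropy of an ergodic stationary action. This follows from a relative version of Bowen's realization theorem for free groups.
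\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a countable group and let $\mu$ be an {\em admissible} probability measure on $G$, meaning that its support generates $G$ as a semigroup. An action of $G$ on a standard probability space $(X,\eta)$ is {\em $\mu$-stationary} when $\eta=\sum_g\mu(g)\,g\eta$. Its {\em Furstenberg entropy} \cite{Fu63} is
$$h_\mu(X,\eta):=\sum_{g\in G}\mu(g)\,\KL(g\eta\,\|\,\eta),$$
where $\KL$ is the Kullback--Leibler divergence. If $\mu$ has finite Shannon entropy, then the largest possible value is the random walk entropy $h(G,\mu):=\lim_n H(\mu^n)/n$, and the Poisson boundary attains it \cite{KV83}. We give quotients of $G$ the image of $\mu$, and write $h(G)$ and $h(G/N)$ when the measure is understood.

The {\bf Furstenberg entropy realization problem} asks for the set $\Spec(G,\mu)$ of entropies of ergodic $\mu$-stationary actions. We say that $(G,\mu)$ has {\em full realization} if this set is $[0,h(G)]$.

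Bowen \cite{Bo14} proved full realization for the simple random walk on a nonabelian free group of finite rank, using invariant random subgroups. Hartman and Yadin \cite{HY18} extended this to finitely supported measures, and Brieussel and Zheng \cite{BZ23} to measures with finite entropy and finite logarithmic moment. Virtually free groups and lamplighter groups are treated in \cite{HT15,HY18,RY21}, and the continuity of entropy in Bowen's construction is studied further in \cite{BO26}. The paper \cite{BZ23} also computes the spectrum of $SL_d(\R)$, and of its lattices with Furstenberg measures. On the other hand, $0$ is isolated in the spectrum of a group with property (T) \cite{Ne03}.

We show that Bowen's theorem survives when the free group is only a normal subgroup, however the ambient group acts on it. A {\em surface group} is the fundamental group of a closed orientable surface of genus at least $2$.

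\begin{thm}\label{thm:main}
Let $F$ be a normal subgroup of a group $E$, and suppose that $F$ is a free group of finite rank or a surface group. Let $G<E$ be finitely generated, let $N=G\cap F$, and let $\mu$ be an admissible measure on $G$ with finite first moment. Then for every $t\in[h(G/N),h(G)]$ there is an ergodic $\mu$-stationary action of $G$ with entropy $t$.
\end{thm}

Bowen's theorem is the case in which $E=F=G$ is free and $\mu$ is uniform on a basis and its inverses. The interval is nondegenerate whenever $N$ is not cyclic, because $N$ is then nonamenable \cite{Ka02}. Its left endpoint cannot in general be replaced by $0$. Indeed, the theorem gives the interval $[h(\Out(F_r)),h(\Aut(F_r))]$ for $G=\Aut(F_r)$, which has property (T) when $r\ge6$ \cite{KKN21}.

Applied repeatedly, Theorem \ref{thm:main} solves the realization problem for a large class of groups.

\begin{thm}\label{thm:poly}
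Suppose that a finite-index subgroup $E'$ of a group $E$ has normal subgroups $1=E_0<E_1<\cdots<E_m=E'$ such that each $E_i/E_{i-1}$ is finite, free of finite rank, or a surface group. Then $(G,\mu)$ has full realization for every finitely generated $G<E$ and every admissible $\mu$ on $G$ with finite first moment. In particular this holds when $E$ is
\begin{enumerate}
\item a braid group;
\item the mapping class group of an orientable surface of finite type and genus at most $2$;
\item a free-by-cyclic group $F_r\rtimes\Z$, or any other extension whose kernel and quotient are finitely generated free groups or surface groups.
\end{enumerate}
\end{thm}

The gain over earlier work is in the class of groups. When $G$ is itself free, the moment hypothesis of \cite{BZ23} is weaker than ours. We do not know whether finite entropy suffices in Theorem \ref{thm:main}, or whether $F$ may have infinite rank (although $N$ may).

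Here is an outline of the proof. Start with a stationary space $Y$ of entropy $h(G/N)$, and suppose that each $y\in Y$ gives a metric $d_y$ of negative type on $G$. We observe the limiting Busemann function of the random walk through a Gaussian field with variance $d_y$. As the noise decreases, the entropy of the observation increases continuously (\S\ref{sec:noise}). It remains to find metrics for which the noiseless observation has entropy $h(G)$.

In the principal case we find a stationary family of actions of $F$ on real trees, in which the steps of the walk shrink exponentially. The walk then converges to a point of the completed tree, and $d_y$ is the metric of the hyperbolic upper half-space over that tree. In the remaining cases, a finite-index subgroup of $G$ acts suitably on a simplicial tree, on $\HH^3$ or on a CAT(0) cube complex. Here we rely on the subgroup classification of Guirardel and Horbez \cite{GH22}, on Thurston's hyperbolization theorem, and on the relative cubulation theorem of Dahmani and Krishna \cite{DK}, which extends work of Hagen and Wise \cite{HW16}.

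Several ideas are borrowed. Working over a stationary base, rather than a measure-preserving one, comes from \cite{BZ23}. The noisy observations are randomly shifted Gaussian fields, as in multiplicative chaos \cite{Sh16}, and are related to the nonsingular Gaussian actions of \cite{AIM21}. The trees come from the rescaling method of Bestvina and Paulin (see \cite{Pa88}), combined with Furstenberg's construction of a stationary measure with a given exponent \cite{Fu63}. Stationary measures on spaces of trees are used in \cite{Ho14}, and Poisson boundaries of certain extensions of free and surface groups are described in \cite{GM12}. To recognize maximal entropy we use the method of Kaimanovich \cite{Ka00}.

\section{Stationary spaces and sample paths}\label{sec:paths}

From now on $G$ is finitely generated with word length $|\cdot|$, and $\mu$ is admissible with $\sum_g\mu(g)|g|<\infty$. In particular $H(\mu)<\infty$. The letter $C$ denotes constants which may change from line to line, and $\I$ denotes mutual information. Let $\omega=(g_1,g_2,\ldots)$ be independent with law $\mu$, and put $Z_n=g_1\cdots g_n$.

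Let $(X,\eta)$ be stationary. Admissibility gives $g\eta\le C_g\eta$ for all $g$. There is a unique joint law $\P_\eta$ for $\omega$ and a point $x\in X$ such that, for every $n\ge0$, the point $Z_n^{-1}x$ has law $\eta$ and is independent of $g_1,\ldots,g_n$. It is obtained by sampling $x$ from $\lim_nZ_n\eta$. Define
$$\tau\big((g_1,g_2,\ldots),x\big):=\big((g_2,g_3,\ldots),g_1^{-1}x\big).$$
Then $\tau^n(\omega,x)$ has law $\P_\eta$ and is independent of $g_1,\ldots,g_n$.

If $\eta$ is ergodic then so is $\tau$. To see this, let $\Psi$ be bounded and $\tau$-invariant, and put $\psi(x)=\E[\Psi|x]$. The martingale $\E[\Psi|x,g_1,\ldots,g_n]=\psi(Z_n^{-1}x)$ has constant $L^2$-norm. Hence $\Psi=\psi(x)$ and $\psi$ is $G$-invariant.

A Borel function $\Phi(\omega,x)$ with values in a $G$-space is {\em covariant} if $\Phi\circ\tau=g_1^{-1}\Phi$. Its law $\eta'$ is then stationary, the pair $(\omega,\Phi)$ has law $\P_{\eta'}$, and the Furstenberg entropy of $\eta'$ is $\I(g_1;\Phi)$. If $\tau$ is ergodic, so is $\eta'$.

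The first lemma is a form of the entropy criterion of \cite{Ka00}.

\begin{lem}\label{lem:criterion}
Let $(X,\eta)$ be ergodic and stationary.
\begin{enumerate}
\item If $h_\mu(X)=h(G)$, then for each $\epsilon>0$ there are sets $A_n(x)\subset G$, measurable in $x$, with $|A_n(x)|\le e^{\epsilon n}$ and $\P_\eta(Z_n\in A_n(x))\to1$.
\item If for each $\epsilon>0$ there are such sets with $|A_n(x)|\le Ce^{\epsilon n}$ and $\limsup_n\P_\eta(Z_n\in A_n(x))>0$, then $h_\mu(X)=h(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
The law of $Z_n$ given $x$ is $\pi^x_n(g)=\mu^n(g)\frac{dg\eta}{d\eta}(x)$. Apply Shannon's theorem \cite{KV83} to the first factor, and Birkhoff's theorem for $\tau$ to the second. This gives, almost surely,
$$-\tfrac1n\log\pi_n^x(Z_n)\to\Delta:=h(G)-h_\mu(X).$$
If $\Delta=0$, take $A_n(x)=\{g:\pi^x_n(g)\ge e^{-\epsilon n}\}$. If $\epsilon<\Delta/2$ and $|A_n(x)|\le Ce^{\epsilon n}$, then $\P_\eta(Z_n\in A_n(x))\le Ce^{\epsilon n}e^{-n\Delta/2}+o(1)\to0$.
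\end{proof}

\subsection{Subgroups of finite index}

Let $G'<G$ have index $k<\infty$. Let $\rho\ge1$ be the first return time of the walk to $G'$, and let $\theta$ be the law of $Z_\rho$. This {\em hitting measure} is admissible on $G'$, and it has finite first moment by Wald's identity. The Abramov formula of \cite{HLT14} gives
\begin{equation}\label{eqn:abramov}
h(G',\theta)=k\,h(G,\mu).
\end{equation}

\begin{lem}\label{lem:index}
If $t\in\Spec(G',\theta)$ then $t/k\in\Spec(G,\mu)$.
\end{lem}

\begin{proof}
Let $(X,\eta)$ be an ergodic $\theta$-stationary $G'$-space of entropy $t$. For $g\in G$ put $\eta_g=\E[gZ_j\eta]$, where $j\ge0$ is least with $gZ_j\in G'$. Then $\eta_{g'g}=g'\eta_g$ for $g'\in G'$, and $\eta_g=\sum_s\mu(s)\eta_{gs}$ for all $g\in G$. Give the induced space $G\times_{G'}X=\bigsqcup_{G'g}g^{-1}X$ the measure
$$\tilde\eta=\frac1k\sum_{G'g}g^{-1}\eta_g.$$
Each $\eta_g$ is equivalent to $\eta$, so $\tilde\eta$ is ergodic. Since $s\tilde\eta=\frac1k\sum_{G'g}g^{-1}\eta_{gs}$, it is stationary, and its entropy is
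$$\frac1k\sum_{G'g}c(G'g),\qquad\text{where } c(G'g):=\sum_s\mu(s)\,\KL(\eta_{gs}\,\|\,\eta_g).$$
Condition $\P_{\tilde\eta}$ on the event $x\in X$. The law of $\omega$ is unchanged, and the law of $x$ given $g_1,\ldots,g_n$ becomes $\eta_{Z_n}$. As $\eta_{Z_\rho}=Z_\rho\eta$, the chain rule yields
$$t=\I(g_1,\ldots,g_\rho\,;x)=\E\sum_{0\le n<\rho}c(G'Z_n)=\sum_{G'g}c(G'g).$$
The last equality holds because the stationary measure of the chain $G'Z_n$ is uniform, so that an excursion visits each coset once on average.
\end{proof}

\begin{lem}\label{lem:cyclic}
If $N$ is a finite or cyclic normal subgroup of $G$, then $h(G/N)=h(G)$.
\end{lem}

\begin{proof}
If $N$ is finite, then $H(Z_n|Z_nN)\le\log|N|$. If $N\cong\Z$, then by (\ref{eqn:abramov}) we may pass to its centralizer, which has index at most $2$. A central subgroup acts trivially on the Poisson boundary (see \cite{LS84}), so $G$ and $G/N$ have the same boundary.
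\end{proof}

\section{Entropy of noisy boundaries}\label{sec:noise}

A pseudometric $d$ on $G$ has {\em negative type} if $\sqrt d$ is induced by a map into a Hilbert space. The metrics of real trees have this property, as do pseudometrics which count separating walls. So does the metric of real hyperbolic space \cite{FH74}. Let $V=\R^G/\R$ be the Polish space of functions modulo constants, with the action $(gv)(a)=v(g^{-1}a)$. This section proves:

\begin{thm}\label{thm:noise}
Let $(Y,\eta)$ be an ergodic stationary space. Let $\{d_y\}_{y\in Y}$ be a Borel family of pseudometrics of negative type on $G$ such that
\begin{enumerate}
\item $d_{gy}(ga,gb)=d_y(a,b)$ and $d_y(e,g)\le C|g|$ for all $y,g,a,b$;
\item for $\P_\eta$-a.e.\ $(\omega,y)$ there is $\beta\in V$ such that $d_y(\cdot,Z_nc)\to\beta$ in $V$ for every $c\in G$.
\end{enumerate}
Let $\widehat Y$ be the ergodic stationary space given by the law of the covariant function $(y,\beta)$. Then $[h_\mu(Y),h_\mu(\widehat Y)]\subset\Spec(G,\mu)$.
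\end{thm}

Given $(\omega,y)$, let $(W_s)_{s\ge0}$ be the centered Gaussian process in $V$ with independent increments and
$$\E\big[(W_s(a)-W_s(b))^2\,\big|\,\omega,y\big]=s\,d_y(a,b).$$
It exists because $d_y$ has negative type. Its conditional law depends only on $y$, and does so equivariantly. Thus $(y,W)$ has a stationary law, and \S\ref{sec:paths} applies to $(\omega,y,W)$. Put
$$x_s:=W_s-\frac s2\beta,\qquad f(s):=\I(g_1\,;y,x_s).$$
The function $(y,x_s)$ is covariant. Its law is therefore a stationary space $X_s$ of entropy $f(s)\le H(\mu)$.

\begin{lem}\label{lem:ergodic}
Each $X_s$ is ergodic.
\end{lem}

\begin{proof}
It is enough to show that $\tau$ is ergodic on triples $(\omega,y,W_s)$. For a finitely supported $\varphi:G\to\R$ with sum zero, write $W_s(\varphi)=\sum_a\varphi(a)W_s(a)$. If $\varphi,\psi$ are two such functions, the conditional covariance of $W_s(\varphi)$ and $W_s(\psi)\circ\tau^n$ given $(\omega,y)$ is
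$$\kappa_n=-\frac s2\sum_{a,c}\varphi(a)\psi(c)\,d_y(a,Z_nc).$$
By hypothesis (2), $\kappa_n\to0$ almost surely. Put $\Theta_\varphi=e^{iW_s(\varphi)}-\E[e^{iW_s(\varphi)}|\omega,y]$. The formula for Gaussian characteristic functions gives
$$\big|\E[\Theta_\varphi\cdot\overline{\Theta_\psi\circ\tau^n}\,|\,\omega,y]\big|\le\min(4,|e^{\kappa_n}-1|).$$
So $\langle\Psi,\Psi'\circ\tau^n\rangle\to0$ whenever each of $\Psi,\Psi'$ is a bounded function of $(\omega,y)$ times some $\Theta_\varphi$. Such products span a dense subspace of the orthogonal complement of $L^2(\P_\eta)$. Hence every invariant function in $L^2$ depends only on $(\omega,y)$, and is constant by ergodicity of $\eta$.
\end{proof}

We will use that mutual information is lower semicontinuous under convergence in law on Polish spaces.

\begin{lem}\label{lem:lipschitz}
$f(s)\le f(s+t)\le f(s)+Ct$ for all $s\ge0$ and $t>0$.
\end{lem}

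\begin{proof}
Given $y$, the variable $x_s-\frac s{s+t}x_{s+t}=W_s-\frac s{s+t}W_{s+t}$ is independent of $(\omega,x_{s+t})$. The first inequality follows by data processing.

For the second, put $U=(y,x_s)$ and $W'=W_{s+t}-W_s$. Define
$$\xi_n=W'-\frac t2\,d_y(\cdot,Z_n),\qquad a_n=\I(g_1\,;U,\xi_n).$$
Almost surely $\xi_n\to x_{s+t}-x_s$. By data processing and lower semicontinuity,
\begin{equation}\label{eqn:liminf}
f(s+t)\le\I(g_1\,;U,x_{s+t}-x_s)\le\liminf_na_n.
\end{equation}
For $0\le k<n$ we have $Z_k^{-1}(U,\xi_n)=(U,\xi_{n-k})\circ\tau^k$. Since $\tau^k(\omega,y,W)$ is independent of $g_1,\ldots,g_k$, this shows that $\I(g_{k+1};U,\xi_n|g_1,\ldots,g_k)=a_{n-k}$. In the same way $\I(g_{k+1};U|g_1,\ldots,g_k)=f(s)$. The chain rule now gives
\begin{equation}\label{eqn:chain}
a_1+\cdots+a_n=\I(g_1,\ldots,g_n\,;U,\xi_n)=nf(s)+\I(g_1,\ldots,g_n\,;\xi_n\,|\,U).
\end{equation}

Let $\gamma_{y,z}$ be the law of $W'-\frac t2d_y(\cdot,z)$ given $y$. Weighting the law of $W'$ by the density $\exp\big(W'(z)-W'(e)-\frac t2d_y(e,z)\big)$ translates it by $\frac t2\big(d_y(\cdot,e)-d_y(\cdot,z)\big)$. This is the Cameron--Martin formula, and it implies $\KL(\gamma_{y,z}\|\gamma_{y,e})=\frac t2d_y(e,z)$. The law of $\xi_n$ given $U,g_1,\ldots,g_n$ is $\gamma_{y,Z_n}$, while $\gamma_{y,e}$ depends only on $U$. Therefore
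$$\I(g_1,\ldots,g_n\,;\xi_n\,|\,U)\le\E\,\KL(\gamma_{y,Z_n}\|\gamma_{y,e})=\frac t2\,\E\,d_y(e,Z_n)\le Ctn.$$
With (\ref{eqn:chain}) this gives $\liminf_n a_n\le f(s)+Ct$, and (\ref{eqn:liminf}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noise}]
The function $f$ is continuous, takes values in $\Spec(G,\mu)$, and satisfies $f(0)=h_\mu(Y)$. As $s\to\infty$ we have $-2x_s/s\to\beta$ in probability, so $\lim_sf(s)\ge h_\mu(\widehat Y)$. Thus $f$ takes every value in $[h_\mu(Y),h_\mu(\widehat Y))$. The right endpoint is realized by $\widehat Y$.
\end{proof}

\section{Results for free and surface kernels}\label{sec:kernels}

Let $E,F,G,N$ be as in Theorem \ref{thm:main}. Until \S\ref{sec:proofs} we assume that $N$ is not cyclic, so that $N$ and $F$ are nonabelian. In $F$, centralizers of nontrivial elements are cyclic and malnormal, and two elements which do not commute generate a free group of rank $2$. We identify $F$ with the group of inner automorphisms in $\Aut(F)$. An action on a Gromov hyperbolic space is {\em non-elementary} if it has two independent loxodromic elements.

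\subsection{Small trees and a reduction}

An {\em $F$-tree} is a real tree with an isometric action of $F$. We write $\ell$ for translation length. Arcs are nondegenerate, and their stabilizers are taken pointwise. An $F$-tree is {\em small} if it is minimal, is not a point, and has cyclic (possibly trivial) arc stabilizers.

Call a subgroup of $F$ {\em lesser} if it is proper and free of finite rank and, in case $F$ is free, has rank at most that of $F$. We need three standard facts.
\begin{itemize}
\item[(T1)] Point stabilizers in small $F$-trees are lesser. For free groups see \cite[\S III]{GL95}. For surface groups, small trees are dual to measured laminations \cite{Sk96}.
\item[(T2)] If $F$ is free, a small $F$-tree with trivial arc stabilizers has finitely many orbits of directions at branch points \cite[\S III]{GL95}.
\item[(T3)] If the length function of an $F$-tree is nonzero and is a pointwise limit of length functions of small $F$-trees, then its minimal subtree is small \cite[Theorems 3.7 and 5.3]{CM87}.
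\end{itemize}

The following condition will keep $N$ from fixing points in the spaces we construct.
\begin{itemize}
\item[$(*)$] No lesser subgroup of $F$ both contains $N$ and has only finitely many $G$-conjugates.
\end{itemize}
It persists when $G$ is replaced by a finite-index subgroup containing $N$.

\begin{lem}\label{lem:reduce}
There is a subgroup $F'$ with $N\le F'\le F$, either free of finite rank or equal to $F$, whose normalizer $G'$ in $G$ has finite index and for which $(F',G')$ satisfies $(*)$.
\end{lem}

\begin{proof}
Let $\cC$ be the set of free subgroups of $F$ of finite rank which contain $N$ and have finitely many $G$-conjugates. If $\cC$ is empty, take $F'=F$. Otherwise let $r$ be the least rank of a member of $\cC$. It suffices to find a member of rank $r$ which is minimal under inclusion among such members.

Let $F^{(1)}\ge F^{(2)}\ge\cdots$ be members of rank $r$. By Takahasi's theorem on descending chains of bounded rank \cite{Ta51}, their intersection is a free factor of $F^{(i)}$ for large $i$. But the smallest free factor of $F^{(i)}$ containing $N$ belongs to $\cC$, so it has rank $r$ and equals $F^{(i)}$. Hence the chain is eventually constant.
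\end{proof}

Fix a finite symmetric generating set $S\ni e$ of $F$. For a small $F$-tree $T_0$ and $a\in\Aut(F)$, define
$$r_0(a):=\max_{w\in S^2}\ell_{T_0}(awa^{-1}).$$
This is positive by Serre's lemma, and depends only on the image of $a$ in $\Out(F)$.

\begin{lem}\label{lem:base}
There is a map $o:\Aut(F)\to T_0$ such that $o(wa)=w\,o(a)$ for $w\in F$, and each element of $aSa^{-1}$ moves $o(a)$ by at most $r_0(a)$. Put $D_0(a,b)=d(o(a),o(b))$. For every $g\in\Aut(F)$ there is $C_g$ such that
\begin{equation}\label{eqn:step}
r_0(ag)\le C_g\,r_0(a)\quad\text{and}\quad D_0(a,ag)\le C_g\,r_0(a)\qquad\text{for all }a\in\Aut(F).
\end{equation}
\end{lem}

\begin{proof}
The points moved at most $r_0(a)$ by $s\in aSa^{-1}$ form the closed $\frac12(r_0(a)-\ell(s))$-neighborhood of the axis or fixed set of $s$. If the axes or fixed sets of $s$ and $t$ are at distance $\Delta>0$, then $\ell(st)=\ell(s)+\ell(t)+2\Delta$. So these neighborhoods meet pairwise, and by Helly's theorem they have a common point $o(a)$. Choose one for a single $a$ in each coset of $F$ and extend equivariantly.

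Elements of $gS^2g^{-1}$ are words in $S$ of bounded length, which gives the first inequality. Elements of $S$ are likewise bounded words in $gSg^{-1}$. So the elements of $aSa^{-1}$ move both $o(a)$ and $o(ag)$ by at most $M=C_gr_0(a)$. Suppose these points are more than $100M$ apart, and take noncommuting $s,t\in aSa^{-1}$. Away from the $2M$-neighborhoods of its ends, $s$ and $t$ translate $[o(a),o(ag)]$ along itself by at most $M$. Then $[s,t]$ and $s[s,t]s^{-1}$ fix a common arc. They do not commute, contrary to smallness.
\end{proof}

\subsection{A trichotomy for outer actions}

\begin{prop}\label{prop:tri}
Every finitely generated subgroup of $\Out(F)$ has a finite-index subgroup $O$, with preimage $\Gamma<\Aut(F)$, for which one of the following holds.
\begin{enumerate}
\item[(a)] $O$ acts non-elementarily on a countable hyperbolic graph. There are a vertex $v$ and a small simplicial $F$-tree $T_0$ with unit edges such that $d(v,gv)\le C\log r_0(g)+C$ for all $g\in\Gamma$.
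\item[(b)] $\Gamma$ acts on a countable simplicial tree. The subgroup $F$ acts without inversions, with lesser vertex stabilizers, and with trivial stabilizers of all sufficiently long segments.
\item[(c)] $\Gamma$ is a lattice in $\mathrm{Isom}(\HH^3)$. Alternatively, $\Gamma$ is torsion-free, is hyperbolic relative to subgroups which meet $F$ in lesser subgroups, and acts relatively geometrically on a CAT(0) cube complex.
\end{enumerate}
\end{prop}

An action is {\em relatively geometric} if it is cocompact, peripheral subgroups are elliptic, and each infinite cell stabilizer has finite index in a conjugate of a peripheral subgroup.

We first list what is needed from the literature when $F$ is free. A decomposition $F=A_1*\cdots*A_k*F_m$ with $k\ge0$ defines the {\em free factor system} $\cF=\{[A_1],\ldots,[A_k]\}$. It is {\em proper} if $\cF\ne\{[F]\}$, and {\em sporadic} if $(k,m)$ is $(2,0)$ or $(1,1)$. Let $\cF$ be proper and not sporadic. We use the terminology of \cite{GH22}. In particular $\FF$ is the relative free factor graph, which is countable and hyperbolic.
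\begin{itemize}
\item[(F1)] Suppose $O<\Out(F,\cF)$ virtually preserves no conjugacy class of proper $(F,\cF)$-free factors. Then it contains a relatively fully irreducible element, and such elements are loxodromic on $\FF$ \cite[Theorems 1 and 5]{GH22}. If $O$ has a finite orbit in $\partial\FF$, then it virtually fixes the homothety class of an arational $(F,\cF)$-tree (\cite{GH22}; see \cite[Lemma 1.5]{HHW}).
\item[(F2)] If there is an equivariant $\Lambda$-Lipschitz map between two Grushko $(F,\cF)$-trees of equal covolume, then their distance in the relative free splitting graph, and hence in $\FF$, is at most $C\log\Lambda+C$ \cite{HM22}.
\item[(F3)] An arational tree $T$ is very small with dense orbits, so it has trivial arc stabilizers. It is {\em mixing}: any arc is covered by finitely many translates of any other. Either every elliptic element is conjugate into some $A_i$, or $T$ is an {\em arational surface tree}. In the second case $T$ contains a closed subtree $T_\Sigma$, dual to an arational measured foliation on a compact surface $\Sigma$, whose distinct translates meet in at most one point. Its stabilizer $\pi_1\Sigma$ is a vertex group of a splitting of $F$ over cyclic groups (\cite{Re12,Ho14}; see \cite[\S11]{GH19}).
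\item[(F4)] Suppose $k+m\ge3$, $\phi$ is relatively fully irreducible, and every nontrivial $\phi$-periodic conjugacy class meets some $A_i$. Then $F\rtimes_\phi\Z$ is hyperbolic relative to the suspensions $A_i\rtimes\Z$, and acts relatively geometrically on a CAT(0) cube complex (\cite{DL22} and \cite[Theorem 1.1]{DK}, with the hypotheses as in \cite[\S3]{DKM}).
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:tri}]
We call the given group $O$ and pass freely to finite-index subgroups.

{\bf Surface groups.} We may regard $O$ as a subgroup of the mapping class group. By \cite{Iv92} we may assume that $O$ fixes an essential simple closed curve, is generated by a pseudo-Anosov element, or contains two independent pseudo-Anosov elements. In the first case the tree dual to the curve gives (b). In the second, Thurston's theorem \cite{Th98} gives (c). In the third, $O$ is non-elementary on the curve graph \cite{MM99}. Let $T_0$ be dual to a simple closed curve $v$. The intersection number $i(v,gv)$ is the translation length of $gv$ in $T_0$, so it is at most $Cr_0(g)$. The bound $d\le2\log_2i+2$ for intersecting curves \cite{He01} gives (a).

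{\bf Free groups.} Chains of free factor systems have bounded length. Choose $\cF$ maximal among the proper systems with finite $O$-orbit, and assume that $O$ fixes each $[A_i]$. If $\cF$ is sporadic, then $\Gamma$ preserves the Bass--Serre tree of the corresponding one-edge free splitting, and (b) holds. Otherwise (F1) applies, by maximality of $\cF$.

Suppose that $O$ is non-elementary on $\FF$. Let $T_0$ be a Grushko tree with unit edges, and let $T_0^g$ be $T_0$ with $w\in F$ acting as $gwg^{-1}$. Define an equivariant map $T_0\to T_0^g$ on representatives of the vertex orbits as follows, and extend it linearly over edges. A vertex with trivial stabilizer goes to $o(g)$. A vertex fixed by some $w\ne e$ goes to the unique fixed point of $gwg^{-1}$, which is the midpoint of $[o(g),gwg^{-1}o(g)]$. This map is $Cr_0(g)$-Lipschitz, so (F2) gives (a).

If $O$ is elementary, then it has a finite orbit in $\partial\FF$, since it contains a loxodromic element. By (F1) we may assume that the action of $F$ on an arational tree $T$ extends to an action of $\Gamma$ by homotheties.

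\medskip\noindent{\em Claim.} Let $T'\subset T$ be a nondegenerate closed subtree whose stabilizer in $F$ is lesser. If the family $\{wT':w\in F\}$ is $\Gamma$-invariant and distinct members meet in at most one point, then (b) holds.

\medskip
Indeed, by mixing the family is a transverse covering of $T$. Its skeleton is the bipartite incidence graph between the members and the points lying in at least two members. This graph is a tree \cite[\S1]{Gu08}. Its vertex stabilizers in $F$ are lesser, by hypothesis and (T1). An element of $F$ fixing a segment of length $3$ fixes two points of $T$, and so is trivial. This proves the claim.

By (T2) we may assume that $\Gamma$ preserves the $F$-orbit of a direction $\delta$ at a branch point $x$. Let $L<\Gamma$ be the stabilizer of $(x,\delta)$, and let $L_0\lhd L$ consist of the elements acting isometrically. Each element of $L_0$ fixes an initial arc of $\delta$. Therefore $F\cap L=1$ and $\Gamma=F\rtimes L$.

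{\em Case 1: $L_0\ne1$.} For $P\subset L_0$, let $T_P$ be its fixed subtree and $F_P$ its centralizer in $F$. Thus $F_P$ is the fixed subgroup of a set of automorphisms, and it preserves $T_P$. If $P$ is finite then $T_P$ is nondegenerate. Observe that
\begin{equation}\label{eqn:transverse}
\text{if }w\in F\text{ and }wT_P\cap T_P\text{ contains an arc, then }w\in F_P.
\end{equation}
This is because, for each $\alpha\in P$, the element $w\alpha w^{-1}\alpha^{-1}$ of $F$ fixes that arc.

The fixed subgroup of any set of automorphisms of $F$ has rank at most that of $F$ \cite{DV96}, and is the fixed subgroup of a finite subset \cite[\S4]{MV04}. Choose a finite $P\subset L_0$ with $F_P=F_{L_0}$. This subgroup is lesser, since $L_0\ne1$. Let $P'\supset P$ be another finite subset of $L_0$. By mixing, any arc of $T_P$ is covered by finitely many translates $wT_{P'}$. These are closed, so we may discard those meeting the arc in at most one point. By (\ref{eqn:transverse}) each remaining $w$ lies in $F_P=F_{P'}$. Hence $T_{P'}=T_P$.

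It follows that $T_P=T_{L_0}$, which is $L$-invariant. By (\ref{eqn:transverse}) its stabilizer in $F$ is $F_P$, and the claim applies with $T'=T_P$.

{\em Case 2: $L_0=1$.} The scaling ratio is then an embedding $\chi:L\to\R_{>0}$, and $L\cong O$ is nontrivial. We check that $\chi(L)$ is discrete. An element of $L$ with ratio greater than $1$ maps a short initial arc of $\delta$ over itself, so it preserves a unique ray from $x$ in direction $\delta$. As $L$ is abelian, all of $L$ preserves this ray, which we identify with $[0,\infty)$. By mixing, some $w\in F$ maps an arc $J\subset[1,2]$ into $[3,4]$, by a formula $t\mapsto\pm t+t_0$ with $t_0\ne0$.

Suppose $\chi(\alpha_j)\to1$ with $\alpha_j\ne e$. For large $j$, the element $w^{-1}\alpha_jw\alpha_j^{-1}\in F$ translates the middle half of $J$ by $\pm(\chi(\alpha_j)-1)t_0$. The commutator of two such elements fixes an arc, so they all lie in one cyclic subgroup. This is impossible, as their translation lengths are positive and tend to $0$.

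Thus $\Gamma=F\rtimes_\phi\Z$, where $\phi$ is relatively fully irreducible and $\chi(\phi)\ne1$. In particular every $\phi$-periodic conjugacy class is elliptic in $T$. By (F3) there are three possibilities.

First, suppose that every elliptic element is conjugate into some $A_i$. Then $(k,m)\ne(0,2)$, since the commutator of a basis of $F_2$ has periodic conjugacy class under every automorphism. So $k+m\ge3$, and (F4) gives (c).

Second, suppose that $T$ is a surface tree and $T_\Sigma\ne T$. Then $\pi_1\Sigma$ is lesser, by minimality of $T$ and (T1). The subtree $T_\Sigma$ is indecomposable, and an indecomposable subtree lies in a single member of any transverse covering \cite[Proposition 1.25 and Lemma 1.18]{Gu08}. So the translates of $T_\Sigma$ are exactly the maximal indecomposable subtrees of $T$. They are therefore permuted by $\Gamma$, and the claim gives (b).

Finally, suppose that $T=T_\Sigma$. Then $F=\pi_1\Sigma$, and the nontrivial point stabilizers are the boundary subgroups. These are permuted by $\phi$, so $\phi$ is induced by a homeomorphism of $\Sigma$. Every periodic class is peripheral in $\Sigma$, so the homeomorphism is pseudo-Anosov, and \cite{Th98} gives (c). If the mapping torus is not orientable, one applies \cite{Th98} to an orientable double cover and uses Mostow rigidity.
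\end{proof}

In the next three subsections we assume that $(*)$ holds, and that the image $O$ of $G$ in $\Out(F)$ itself satisfies (a), (b) or (c). Conjugation gives a homomorphism $G\to\Gamma$, injective on $N$, which we suppress from the notation. In each case we will verify the hypotheses of Theorem \ref{thm:noise} with
\begin{equation}\label{eqn:goal}
h_\mu(Y)=h(G/N)\qquad\text{and}\qquad h_\mu(\widehat Y)=h(G).
\end{equation}
Let $(B,\nu_B)$ be a compact metrizable model of the Poisson boundary of $G/N$. We will use the following result of Maher and Tiozzo \cite{MT18}: for a non-elementary action on a separable hyperbolic space, the walk has positive drift and converges to the Gromov boundary, and the hitting measure has no atoms.

\subsection{A random tree construction}\label{sec:trees}

Assume (a). Consider pairs of functions $D:\Gamma\times\Gamma\to[0,\infty)$ and $r:\Gamma\to(0,\infty)$ with $r(e)=1$, in the topology of pointwise convergence. The group $G$ acts on them continuously by translating and rescaling:
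$$g(D,r)=\frac1{r(g^{-1})}\Big(D(g^{-1}\cdot,g^{-1}\cdot),\ r(g^{-1}\cdot)\Big).$$
Let $k_0=(D_0,r_0)/r_0(e)$ be given by Lemma \ref{lem:base}, and let $K$ be the closure of its orbit. The inequalities (\ref{eqn:step}) hold throughout $K$ and show that $K$ is compact. By induction on word length they give
\begin{equation}\label{eqn:exp}
e^{-C|g|}\le\frac{r(ag)}{r(a)}\le e^{C|g|},\qquad D(a,ag)\le e^{C|g|}r(a)\qquad(a\in\Gamma,\ g\in G).
\end{equation}
All pairs in $K$ are invariant under left translation by $F$. In particular $N$ acts trivially on $K$.

For $y\in B\times K$, write $(D_y,r_y)$ for its second coordinate. The pseudometric $D_y$ satisfies the four-point condition, so it spans a complete $F$-tree $T_y$. Let $a_y\in T_y$ be the point given by $a\in\Gamma$. Each $g\in G$ induces a homothety $T_y\to T_{gy}$ sending $a_y$ to $(ga)_{gy}$. The translation length
$$\ell_y(w)=\max\big(0,D_y(e,w^2)-D_y(e,w)\big)$$
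of $w\in F$ is continuous in $y$, and $\max_{w\in S^2}\ell_y(w)=1$. By (T3), the minimal subtree of $T_y$ is small.

\begin{lem}\label{lem:shrink}
There is an ergodic stationary measure $\eta$ on $Y:=B\times K$ with $h_\mu(Y)=h(G/N)$ and the following property. For $\P_\eta$-a.e.\ $(\omega,y)$ there is a point $p\in T_y$ such that $(Z_nc)_y\to p$ and $r_y(Z_nc)\to0$ for every $c\in G$.
\end{lem}

\begin{proof}
The function $\sigma(y)=\sum_g\mu(g)\log r_y(g^{-1})$ is continuous, by (\ref{eqn:exp}) and the moment condition. Put $\eta_n=\frac1n\sum_{j<n}\mu^j*(\nu_B\times\delta_{k_0})$. The cocycle identity $r_y(ga)=r_y(g)\,r_{g^{-1}y}(a)$ gives
$$\int\sigma\,d\eta_n=\frac1n\,\E\log\frac{r_0(Z_n^{-1})}{r_0(e)}.$$
By (a) and positivity of the drift, the right side is bounded below by a positive constant for large $n$. So a limit point of $\eta_n$ is a stationary measure which projects to $\nu_B$ and gives $\sigma$ positive integral. Almost all of its ergodic components project to $\nu_B$. Let $\eta$ be one of these with $\lambda:=\int\sigma\,d\eta>0$. Then $(Y,\eta)$ is a stationary $G/N$-space which factors onto $B$, so its entropy is $h(G/N)$.

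We have $\log r_y(g_1)=-\log r_{g_1^{-1}y}(g_1^{-1})$, whose mean under $\P_\eta$ is $-\lambda$. Birkhoff's theorem gives $\frac1n\log r_y(Z_n)\to-\lambda$. Also $|g_n|/n\to0$ almost surely. By (\ref{eqn:exp}), $\sum_nD_y(Z_n,Z_{n+1})<\infty$, so $(Z_n)_y$ converges. The statements about $Z_nc$ follow from (\ref{eqn:exp}) as well.
\end{proof}

For $a,b\in G$, define $d_y(a,b)\ge0$ by
$$\cosh d_y(a,b)=\frac{D_y(a,b)+r_y(a)+r_y(b)}{2\sqrt{r_y(a)r_y(b)}}.$$

\begin{lem}\label{lem:cone}
The family $d_y$ satisfies the hypotheses of Theorem \ref{thm:noise}. The pairs $(y,\beta)$ and $(y,p)$ determine each other.
\end{lem}

\begin{proof}
On a finite subset of $G$ we can write $D_y(a,b)=\|q_a-q_b\|^2$ with $q_a$ in a Euclidean space. Then $d_y(a,b)$ is the distance between $(q_a,\sqrt{r_y(a)})$ and $(q_b,\sqrt{r_y(b)})$ in the hyperbolic upper half-space. So $d_y$ is a pseudometric of negative type. It is unchanged when $D_y$ and $r_y$ are multiplied by the same constant, which gives equivariance. The bound $d_y(e,g)\le C|g|$ follows from (\ref{eqn:exp}). By Lemma \ref{lem:shrink}, hypothesis (2) holds with
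$$\beta(a)=\log\frac{d_{T_y}(a_y,p)+r_y(a)}{\sqrt{r_y(a)}}.$$
Conversely, $p$ is the limit of $(a_n)_y$ for any sequence $a_n\in G$ with $\sqrt{r_y(a_n)}\,e^{\beta(a_n)}\to0$, and $Z_n$ is such a sequence.
\end{proof}

\begin{lem}\label{lem:hyperbolic}
There is $u\in N$ such that $\ell_y(u)>0$ on a set of positive $\eta$-measure.
\end{lem}

\begin{proof}
Suppose not. By Serre's lemma, for almost every $y$ each finitely generated subgroup of $N$ fixes a point in the minimal subtree of $T_y$. A nonabelian subgroup fixes at most one point there, by smallness. So $N$ fixes exactly one. Its stabilizer $F_y=\{w\in F:\ell_y(wv)=0\text{ for all }v\in N\}$ is lesser by (T1), and $y\mapsto F_y$ is Borel and equivariant. We obtain a stationary probability measure on the countable set of lesser subgroups containing $N$. Its atoms of largest mass form a finite $G$-invariant set, contradicting $(*)$.
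\end{proof}

\subsection{Entropy of the limit point}

Case (b) fits into the notation of \S\ref{sec:trees}. Let $T$ be the simplicial tree, with base vertex $o$. Put $Y=B$, $T_y=T$, $a_y=ao$ and $d_y(a,b)=d_T(ao,bo)$.

Here too $N$ contains a hyperbolic element $u$. Otherwise $N$ would have a fixed point, because no nontrivial element fixes a ray. Its fixed subtree would be bounded and $G$-invariant, and so would contain a vertex with at most two $G$-translates. The stabilizer of this vertex in $F$ would contradict $(*)$.

An element of $F$ fixing an end of the axis of $u$ commutes with $u$, since their commutator fixes a ray. So if $v\in N$ does not commute with $u$, then $u$ and $vuv^{-1}$ are independent. Thus $G$ is non-elementary, and $Z_no$ converges to an end $p$ whose law has no atoms. The hypotheses of Theorem \ref{thm:noise} hold, with $\beta$ the Busemann function of $p$. It determines the Gromov products $(ao|p)_o$, and hence $p$.

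In both cases, then, $\widehat Y$ is the space of pairs $(y,p)$. We show that $(y,p)$ and the coset $Z_nN$ nearly determine $Z_n$.

\begin{lem}\label{lem:count}
Let $u\in F$ be hyperbolic in an $F$-tree, with translation length $\ell$. Suppose that arcs of length $\ell$ in its axis have cyclic stabilizers, and let $I$ be an arc of length $10\ell$ in the axis. Then for every arc $J$,
$$\#\{v\in F:vI\subset J\}\le C_u\,(1+|J|/\ell),$$
where $C_u$ depends only on the element $u$ and not on the tree.
\end{lem}

\begin{proof}
Write $u=u_0^k$ with $k\ge1$, where $u_0$ generates the centralizer of $u$. Identify the axis with $\R$ so that $I=[0,10\ell]$ and $u(t)=t+\ell$. Suppose that $vI$ and $v'I$ lie in $J$ with the same orientation, and that their initial points are at most $\ell$ apart. Then $w=v^{-1}v'$ and its inverse translate $[\ell,9\ell]$ along the axis by at most $\ell$.

So $c=w^{-1}u^{-1}wu$ fixes $[2\ell,8\ell]$, and both $c$ and $ucu^{-1}$ fix $[3\ell,8\ell]$. They therefore commute. If $c\ne e$, malnormality puts $u$ and $c$ in one cyclic group, which is impossible because $u$ is hyperbolic and $c$ is elliptic. Hence $w=u_0^j$, and $|j|\le k$. The lemma follows with $C_u=2(2k+1)$.
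\end{proof}

\begin{prop}\label{prop:ab}
In cases (a) and (b), $h_\mu(\widehat Y)=h(G)$.
\end{prop}

\begin{proof}
Choose $u\in N$ and $\ell_0>0$ so that $Y_0=\{y:\ell_{T_y}(u)\ge\ell_0\}$ has positive measure. In case (b), replace $u$ by a large power. Then Lemma \ref{lem:count} applies to $u$ in $T_y$ for all $y\in Y_0$. For such $y$, let $m_y$ be the projection of $e_y$ to the axis of $u$, and put $I_y=[m_y,u^{10}m_y]$. The arcs $I_y$ and $u^{-10}I_y$ lie within a distance $C$ of $e_y$, uniformly in $y$.

Let $\nu_y$ be the conditional law of $p$ given $y$. Since $u$ acts trivially on $Y$ and preserves the measure class of $\widehat Y$, the measure $\nu_y$ is quasi-invariant under $u$ for almost every $y$. Almost surely $p$ is not an end of the axis, so it has a projection to the axis. By quasi-invariance, this projection lies beyond $u^{10}m_y$ with positive $\nu_y$-probability, and beyond $u^{-10}m_y$ in the other direction with positive $\nu_y$-probability. Let $q(y)>0$ be the smaller of these two probabilities. Considering on which side of $m_y$ a point $z$ projects, we find that
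\begin{equation}\label{eqn:cross}
\nu_y\big\{p:[z,p]\text{ contains }I_y\text{ or }u^{-10}I_y\big\}\ge q(y)\qquad\text{for every }z\in T_y.
\end{equation}

Fix $\epsilon>0$. Lemma \ref{lem:criterion}, applied to $G/N$ and $Y$, gives sets $\bar A_n(y)\subset G/N$ of size at most $e^{\epsilon n}$ which contain $Z_nN$ with probability tending to $1$. For $g\in G$, write $(y',p')=g^{-1}(y,p)$ and $z=(g^{-1})_{y'}$. Let $A_n(y,p)$ be the set of $g$ such that
\begin{enumerate}
\item[(i)] $gN\in\bar A_n(y)$;
\item[(ii)] $y'\in Y_0$, and $[z,p']$ contains $I_{y'}$ or $u^{-10}I_{y'}$;
\item[(iii)] $z$ or $p'$ is within distance $n^2$ of $e_{y'}$.
\end{enumerate}

Replacing $g$ by $gv$ with $v\in N$ leaves $y'$ unchanged, and replaces $[z,p']$ by $v^{-1}[z,p']$. So if $gv\in A_n(y,p)$, then $vI_{y'}$ or $vu^{-10}I_{y'}$ lies in $[z,p']$ within distance $n^2+C$ of an endpoint. By Lemma \ref{lem:count} there are at most $Cn^2$ such $v$. Hence $|A_n(y,p)|\le Cn^2e^{\epsilon n}$.

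Now take $g=Z_n$. The pair $(y',p')$ is independent of $Z_n$ and has the same law as $(y,p)$, while $z$ depends only on $Z_n$ and $y'$. By (\ref{eqn:cross}), condition (ii) has probability at least $\int_{Y_0}q>0$. Condition (iii) has probability tending to $1$. In case (a) this is because the law of the distance from $e_{y'}$ to $p'$ does not depend on $n$. In case (b) it is because $\E\,d_T(o,Z_n^{-1}o)\le Cn$. So $Z_n\in A_n(y,p)$ with probability bounded away from $0$ for large $n$, and Lemma \ref{lem:criterion} completes the proof.
\end{proof}

\subsection{Mapping tori}

\begin{prop}\label{prop:c}
In case (c), there is a left-invariant pseudometric $d$ on $G$ such that $Y=B$ and $d_y=d$ satisfy the hypotheses of Theorem \ref{thm:noise}, and $h_\mu(\widehat Y)=h(G)$.
\end{prop}

\begin{proof}
Let $M$ be $\HH^3$ or the cube complex with its $\ell^1$ metric. Fix a base point $o$, which is a vertex in the second case. The cube complex is equivariantly quasi-isometric to the coned-off Cayley graph \cite[Theorem 5.1]{CC07}. So it is hyperbolic, and the action is acylindrical \cite{Os16}.

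Let $\bar G$ be the image of $G$ in $\Gamma$. It contains $N$, so it is not virtually abelian. In the cubical case it lies in no conjugate $P$ of a peripheral subgroup, since otherwise $P\cap F$ would contradict $(*)$. A subgroup of a relatively hyperbolic group is virtually cyclic, parabolic or non-elementary \cite{Bow12}. So in both cases $\bar G$ is non-elementary on $M$, and its loxodromic elements are WPD. Let $\zeta=\lim Z_no\in\partial M$, with law $\nu$. For a non-elementary action with a WPD element and an admissible measure of finite entropy, $(\partial M,\nu)$ is the Poisson boundary of $\bar G$ \cite{CFFT}.

If $M=\HH^3$, put $d(a,b)=d_M(ao,bo)$. The hypotheses of Theorem \ref{thm:noise} hold, with $\beta$ the Busemann function of $\zeta$.

If $M$ is the cube complex, call a hyperplane $\fh$ {\em bad} when its limit set $\partial\fh\subset\partial M$ has positive $\nu$-measure. This property is $G$-invariant. Let $d(a,b)$ be the number of hyperplanes which separate $ao$ from $bo$ and are not bad. Almost surely $\zeta$ lies in the limit set of no hyperplane that is counted. If $\zeta\notin\partial\fh$, then all sequences converging to $\zeta$ are eventually on one and the same side of $\fh$. So the hypotheses of Theorem \ref{thm:noise} hold. We claim that
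\begin{equation}\label{eqn:rough}
|d(a,b)-d_M(ao,bo)|\le C\qquad\text{for all }a,b\in G.
\end{equation}

Choose $R_0$ so that the pairs with Gromov product $(\zeta|\zeta')_o\le R_0$ have positive $\nu\times\nu$-measure. Let $\fh$ be bad. L\'evy's zero-one law gives $\sup_g\nu(g\partial\fh)=1$. Since $a\nu\le C_a\nu$, for any finite $A\subset G$ we can make $a\nu(g\partial\fh)$ close to $1$ for all $a\in A$ at once. Then for each $a\in A$, the set $g\partial\fh$ contains two points whose Gromov product at $ao$ is at most $R_0$. By convexity, $g\fh$ passes within distance $R$ of every point of $Ao$, where $R$ depends only on $R_0$ and $M$.

Suppose that $Go$ had points farther than $R$ from $\fh$ on both sides. Given finitely many $G$-translates of $\fh$, let $Ao$ contain two such points for each of them. The preceding paragraph then produces a translate which crosses them all. By induction there would be arbitrarily many pairwise crossing hyperplanes, although $M$ is finite-dimensional. Hence a bad hyperplane separating $ao$ from $bo$ passes within $R$ of one of these points. Among the separating hyperplanes within $R$ of a given endpoint, a nested family has at most $R+1$ members, and a pairwise crossing family has at most $\dim M$. Dilworth's theorem now gives (\ref{eqn:rough}).

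In either case, normalizing $\beta(e)=0$, the quantity $\frac12(d(e,a)-\beta(a))$ differs from $(ao|\zeta)_o$ by a bounded amount. So $\beta$ determines $\zeta$, and $\widehat Y$ factors onto the Poisson boundaries of both $\bar G$ and $G/N$. Apply Lemma \ref{lem:criterion}(1) to each of these groups. The map $G\to\bar G\times G/N$ is injective, so the preimage of the product of the two resulting sets has at most $e^{2\epsilon n}$ elements. It contains $Z_n$ with probability tending to $1$, and Lemma \ref{lem:criterion}(2) gives $h_\mu(\widehat Y)=h(G)$.
\end{proof}

\subsection{Intervals of entropies}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $N$ is cyclic, then by Lemma \ref{lem:cyclic} the interval is the single point $h(G)$, which is realized by the Poisson boundary. Assume that $N$ is not cyclic.

Let $G'<G$ have finite index $k$ and contain $N$. The hitting measure on $G'$ projects to the hitting measure on $G'/N$. By (\ref{eqn:abramov}), passing to $G'$ multiplies both endpoints of the interval by $k$. By Lemma \ref{lem:index}, it therefore suffices to prove the theorem for $G'$.

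Using Lemma \ref{lem:reduce}, replace $(E,F,G)$ by $(F'G',F',G')$. This does not change $N$, and it ensures $(*)$. After passing to a further subgroup of finite index, we are in one of the cases of Proposition \ref{prop:tri}. Lemmas \ref{lem:shrink} and \ref{lem:cone} and Propositions \ref{prop:ab} and \ref{prop:c} provide $Y$ and $d_y$ satisfying (\ref{eqn:goal}). Now apply Theorem \ref{thm:noise}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
By (\ref{eqn:abramov}) and Lemma \ref{lem:index} we may assume $G<E'$. Let $G_i$ be the image of $G$ in $E'/E_i$. Apply Theorem \ref{thm:main} to $G_{i-1}<E'/E_{i-1}$ with $F=E_i/E_{i-1}$, or Lemma \ref{lem:cyclic} if this group is finite. A stationary action of $G_{i-1}$ is a stationary action of $G$ with the same entropy, so
$$[h(G_i),h(G_{i-1})]\subset\Spec(G,\mu)\qquad(1\le i\le m).$$
Since $G_0=G$ and $G_m$ is trivial, these intervals cover $[0,h(G)]$.

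The examples in (3) satisfy the hypothesis by definition. For (1) and (2) we use standard exact sequences, found in \cite{FM12}. Forgetting the strands of a pure braid one at a time gives a normal series whose factors are free of finite rank. For pure mapping class groups, capping a boundary component has cyclic kernel. Forgetting a puncture has a free or surface group as kernel, provided the resulting surface has negative Euler characteristic. These steps lead to a sphere with at most three punctures, a torus with at most one puncture, or the closed surface of genus $2$. In the first case the mapping class group is finite, and in the second it is virtually free. In the third it is a central extension, with kernel $\Z/2\Z$, of the mapping class group of the sphere with six punctures.
\end{proof}

\end{document}
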